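\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Fix}{Fix}
\begin{document}

\title{\textbf{A Short Convergence Proof for the}\\
\textbf{Extrapolated Cyclic Cutter Method}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Cegielski and Censor on the extrapolated cyclic cutter method in Hilbert space. The numerator of their step size is a triangular sum of inner products. When the order of summation is reversed, the definition of a cutter bounds this sum term by term. This single bound identifies the fixed points of the composition, yields the descent estimates and gives weak convergence under either demiclosedness assumption of the theorem. No result on cutters, on their compositions or on Fej\'{e}r monotone sequences is assumed.
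\end{abstract}

\section{Introduction}

The method studied here belongs to a family of local acceleration techniques in which one applies several projections to the current point and then adjusts the length of the resulting step. Dos Santos \cite{DSa87} did this for simultaneous projections, and Gearhart and Koshy \cite{GK89} for cyclic projections onto subspaces. Cegielski and Censor \cite{CC12} found a computable step size $\sigma_{\max}$ for a composition $U=U_{m}\cdots U_{1}$ of arbitrary \textit{cutters} with a common fixed point. Their main result, \cite[Theorem 9]{CC12}, gives descent estimates for the resulting process and its weak convergence under demiclosedness assumptions. How much is needed to prove it?

The heart of the matter is the inequality
\begin{equation}
\langle Ux-x,z-x\rangle\geq\frac{1}{2}\Vert Ux-x\Vert^{2}+\frac{1}{2}\sum_{i=1}^{m}\Vert y^{i}\Vert^{2}, \label{e-intro}
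\end{equation}
where $z$ is a common fixed point and $y^{1},\ldots,y^{m}$ are the successive displacements that lead from $x$ to $Ux$. In \cite[Lemma 7]{CC12} an equivalent inequality is proved by induction on $m$, with an auxiliary family of compositions. Nikazad and Mirzapour \cite[Lemma 3.4]{NM17} adapt this induction to relaxed cutters. Bargetz, Kolobov, Reich and Zalas \cite{BKRZ19}, who obtain linear rates, quote the inequality from Cegielski \cite[Lemma 4.10.1]{Ceg12}.

Two direct derivations are closer to ours. Tam \cite[Proposition 5.1]{Tam21} adds the $m$ cutter inequalities, polarizes each summand, telescopes the squared norms and polarizes once more. Rieger \cite[Lemma 1]{Rie23}, for hyperplanes, telescopes the Pythagorean identity and then polarizes. The shortest proof of the full theorem that we can assemble from these sources puts one of these computations in place of the induction in \cite{CC12}. It then contains two separate calculations: one proves (\ref{e-intro}), and the other identifies its right-hand side with the numerator of $\sigma_{\max}$.

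We show that the first calculation can be dropped. Reversing the order of summation in the numerator produces exactly the terms that the cutter inequalities bound. The same bound then replaces the quoted theory of strongly quasi-nonexpansive compositions, and it lets us treat all the operators $U_{i}$ at once in the passage to the limit. Neither the theorem nor (\ref{e-intro}) is new. Our contribution is the shorter argument, whose ingredients are traced to their sources in Remark \ref{r-credit}.

Section \ref{sec:prelim} fixes the definitions and notation, and Section \ref{sec:main} contains the entire proof. In Section \ref{sec:appl} we specialize the theorem to linear and convex feasibility problems.

\section{Preliminaries\label{sec:prelim}}

Throughout, $\mathcal{H}$ is a real Hilbert space, $I$ is its identity operator and $\Fix T$ is the set of fixed points of $T:\mathcal{H}\rightarrow\mathcal{H}$. Weak convergence is denoted by $\rightharpoonup$. Beyond elementary properties of the inner product, the main proof uses only that every bounded sequence in $\mathcal{H}$ has a weakly convergent subsequence. The following class of operators is due to Bauschke and Combettes \cite{BC01}.

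\begin{definition}
\rm An operator $T:\mathcal{H}\rightarrow\mathcal{H}$ is a \textit{cutter} if
\begin{equation}
\langle Tx-z,Tx-x\rangle\leq0\quad\text{for all }x\in\mathcal{H}\text{ and }z\in\Fix T. \label{e-cutter}
\end{equation}
\end{definition}

\begin{definition}
\rm The operator $T-I$ is \textit{demiclosed at} $0$ if $v^{k}\rightharpoonup v$ and $Tv^{k}-v^{k}\rightarrow0$ together imply $v\in\Fix T$.
\end{definition}

Given operators $U_{1},\ldots,U_{m}$ on $\mathcal{H}$, put $S_{0}:=I$, $S_{i}:=U_{i}\cdots U_{1}$ and $U:=S_{m}$. For $x\in\mathcal{H}$ let $y^{i}(x):=S_{i}x-S_{i-1}x$ and
\begin{equation}
d(x):=Ux-x=\sum_{i=1}^{m}y^{i}(x),\qquad r(x):=\sum_{i=1}^{m}\Vert y^{i}(x)\Vert^{2}.
\end{equation}
The step size of \cite{CC12} is
\begin{equation}
\sigma_{\max}(x):=\frac{N(x)}{\Vert d(x)\Vert^{2}},\quad\text{where}\quad N(x):=\sum_{i=1}^{m}\langle Ux-S_{i-1}x,y^{i}(x)\rangle, \label{e-sigma}
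\end{equation}
for $x\notin\Fix U$, and $\sigma_{\max}(x):=1$ for $x\in\Fix U$. We omit the argument $x$ when it is clear.

\section{Main results\label{sec:main}}

In this section $U_{1},\ldots,U_{m}$ are cutters and $C:=\bigcap_{i=1}^{m}\Fix U_{i}$ is nonempty.

\begin{lemma}
\label{l-key}For all $x\in\mathcal{H}$ and $z\in C$,
\begin{equation}
\tfrac{1}{2}\left(\Vert d\Vert^{2}+r\right)=N\leq\langle z-x,d\rangle. \label{e-key}
\end{equation}
\end{lemma}

\begin{proof}
Since $Ux-S_{i-1}x=\sum_{j\geq i}y^{j}$, we have $N=\sum_{i\leq j}\langle y^{i},y^{j}\rangle$. Expanding $\Vert d\Vert^{2}=\sum_{i,j}\langle y^{i},y^{j}\rangle=2N-r$ gives the equality. Summing first over $i$ gives
\[
N=\sum_{j=1}^{m}\langle S_{j}x-x,y^{j}\rangle\leq\sum_{j=1}^{m}\langle z-x,y^{j}\rangle=\langle z-x,d\rangle,
\]
because $\langle S_{j}x-z,y^{j}\rangle\leq0$ is (\ref{e-cutter}) for $U_{j}$ at the point $S_{j-1}x$.
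\end{proof}

\begin{theorem}[Cegielski and Censor]
\label{t-main}Let $x^{0}\in\mathcal{H}$, $\varepsilon\in(0,1)$, $\lambda_{k}\in[\varepsilon,2-\varepsilon]$ and
\begin{equation}
x^{k+1}=x^{k}+\lambda_{k}\sigma_{\max}(x^{k})(Ux^{k}-x^{k}),\quad k\geq0. \label{e-rec}
\end{equation}
Then, whenever $z\in\Fix U$ and $x^{k}\notin\Fix U$,
\begin{align}
\Vert x^{k+1}-z\Vert^{2}&\leq\Vert x^{k}-z\Vert^{2}-\frac{\lambda_{k}(2-\lambda_{k})}{4}\,\frac{\left(\sum_{i=1}^{m}\Vert S_{i}x^{k}-S_{i-1}x^{k}\Vert^{2}\right)^{2}}{\Vert Ux^{k}-x^{k}\Vert^{2}}\nonumber\\
&\leq\Vert x^{k}-z\Vert^{2}-\frac{\lambda_{k}(2-\lambda_{k})}{4m^{2}}\Vert Ux^{k}-x^{k}\Vert^{2}. \label{e-descent}
\end{align}
Moreover, $\{x^{k}\}_{k=0}^{\infty}$ converges weakly to a point of $\Fix U=C$, provided that
\begin{itemize}
\item[$\mathrm{(i)}$] $U-I$ is demiclosed at $0$, or
\item[$\mathrm{(ii)}$] each $U_{i}-I$, $i=1,\ldots,m$, is demiclosed at $0$.
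\end{itemize}
\end{theorem}

\begin{proof}
\textit{Fixed points.} Clearly $C\subseteq\Fix U$. If $d(x)=0$, then $r(x)=0$ by (\ref{e-key}). Thus $S_{i}x=x$ for all $i$, and so $U_{i}x=U_{i}S_{i-1}x=x$. Hence $\Fix U=C$.

\textit{Descent.} Let $z\in C$, $x=x^{k}\notin C$, $\lambda=\lambda_{k}$ and $\sigma=\sigma_{\max}(x)$. By (\ref{e-key}), $\langle z-x,d\rangle\geq\sigma\Vert d\Vert^{2}>0$, so
\begin{align}
\Vert x^{k+1}-z\Vert^{2}&=\Vert x-z\Vert^{2}-2\lambda\sigma\langle z-x,d\rangle+\lambda^{2}\sigma^{2}\Vert d\Vert^{2}\nonumber\\
&\leq\Vert x-z\Vert^{2}-\lambda(2-\lambda)\sigma^{2}\Vert d\Vert^{2}. \label{e-step}
\end{align}
Both estimates in (\ref{e-descent}) follow, since $2\sigma\Vert d\Vert^{2}\geq r\geq\Vert d\Vert^{2}/m$ by (\ref{e-key}) and the Cauchy--Schwarz inequality.

\textit{Convergence.} If some $x^{k}$ lies in $C$, the sequence is constant from then on. Otherwise (\ref{e-descent}) shows that $\Vert x^{k}-z\Vert$ decreases to a limit for each $z\in C$ and, as $\lambda_{k}(2-\lambda_{k})\geq\varepsilon^{2}$, that $d(x^{k})\rightarrow0$. The sequence $\{x^{k}\}$ is bounded, so (\ref{e-key}) gives $r(x^{k})\rightarrow0$, that is, $y^{i}(x^{k})\rightarrow0$ for every $i$.

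Let $x^{n_{k}}\rightharpoonup p$. Under (i), $p\in\Fix U=C$. Under (ii), we have for every $i$
\[
S_{i-1}x^{n_{k}}=x^{n_{k}}+\sum_{j<i}y^{j}(x^{n_{k}})\rightharpoonup p,\qquad(U_{i}-I)S_{i-1}x^{n_{k}}=y^{i}(x^{n_{k}})\rightarrow0,
\]
and again $p\in C$. Therefore, for any two weak subsequential limits $p$ and $q$,
\[
2\langle x^{k},p-q\rangle=\Vert x^{k}-q\Vert^{2}-\Vert x^{k}-p\Vert^{2}+\Vert p\Vert^{2}-\Vert q\Vert^{2}
\]
converges. Its limit equals both $2\langle p,p-q\rangle$ and $2\langle q,p-q\rangle$, so $p=q$. The bounded sequence $\{x^{k}\}$ thus has exactly one weak subsequential limit, and converges weakly to it.
\end{proof}

The remarks below are not needed for the proof.

\begin{remark}
\rm In the statement of Theorem 9 in the arXiv version of \cite{CC12}, the outer square on the sum in (\ref{e-descent}) is missing. This is a misprint, and the proof given there arrives at (\ref{e-descent}) as written here. Without the square the estimate is false: for $\mathcal{H}=\mathbb{R}$, $m=1$, $U_{1}=0$, $\lambda_{0}=1$, $x^{0}=1/4$ and $z=0$ it would read $0\leq1/16-1/4$.
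\end{remark}

\begin{remark}
\rm The variants in \cite[Remarks 11 and 12]{CC12} require no further argument. First, let $\alpha\in(0,1/2]$ and replace $\sigma_{\max}$ by any $\sigma$ with $\alpha r/\Vert d\Vert^{2}\leq\sigma\leq\sigma_{\max}$ outside $C$. Then (\ref{e-step}) still holds, and the proof gives the theorem with $\alpha^{2}$ in place of the factor $1/4$. Second, (\ref{e-key}) and $r\geq\Vert d\Vert^{2}/m$ show that $\sigma_{\max}\geq(m+1)/(2m)$, a bound recorded in \cite[Section 1]{BKRZ19}. The safeguarded step size $\max\{(m+1)/(2m),\sigma_{\max}\}$ is therefore $\sigma_{\max}$ itself. Inserting this bound in (\ref{e-step}) also gives
\[
\Vert x^{k+1}-z\Vert^{2}\leq\Vert x^{k}-z\Vert^{2}-\lambda_{k}(2-\lambda_{k})\frac{(m+1)^{2}}{4m^{2}}\Vert Ux^{k}-x^{k}\Vert^{2},
\]
with a constant $(m+1)^{2}$ times that in the last line of (\ref{e-descent}).
\end{remark}

\begin{remark}
\label{r-credit}\rm Both rearrangements of $N$ used in Lemma \ref{l-key} appear in \cite[Remark 10]{CC12}, where they serve, after the theorem, as alternative formulas for the step size. Adding the inequalities of one sweep occurs in \cite[Section 4.2]{CC12} for half-spaces and in \cite{Tam21} for cutters. For hyperplanes and $\lambda=1$, the expansion (\ref{e-step}) is an equality, see \cite[Theorem 4]{Rie23}. Controlling the individual displacements by $\Vert Ux-x\Vert$ on bounded sets is a device from the study of products of operators by Cegielski and Zalas \cite{CZ14}, see also \cite{CRZ18}. The closing uniqueness argument is the classical one going back to Opial \cite{Opi67}.

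Compared with \cite{CC12}, our proof omits the induction of Lemma 7, the characterization of cutters in Lemma 4, the quoted theorem on fixed points of compositions and the successive treatment of $U_{1},U_{2},\ldots$ in case (ii). Compared with a proof through \cite{Tam21} or \cite{Rie23}, it omits the telescoping of squared norms and the polarizations that lead to (\ref{e-intro}).
\end{remark}

\section{Applications\label{sec:appl}}

We verify the assumptions of Theorem \ref{t-main} for the feasibility problems treated in \cite[Section 4]{CC12}. In each case $\Fix U_{i}=C_{i}$, and $C=\bigcap_{i=1}^{m}C_{i}$ is assumed to be nonempty. We write $t_{+}:=\max\{t,0\}$.

\subsection{Local acceleration for linear equations and inequalities}

Let $a^{i}\in\mathcal{H}\setminus\{0\}$ and $b_{i}\in\mathbb{R}$. For each $i$ let $\rho_{i}(x)$ be either $\langle a^{i},x\rangle-b_{i}$ or $(\langle a^{i},x\rangle-b_{i})_{+}$. Then $C_{i}:=\{x\in\mathcal{H}\mid\rho_{i}(x)=0\}$ is a hyperplane or a half-space, with metric projection
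\begin{equation}
U_{i}x=x-\frac{\rho_{i}(x)}{\Vert a^{i}\Vert^{2}}a^{i}. \label{e-lin}
\end{equation}

\begin{corollary}
For the operators $(\ref{e-lin})$, the sequence $(\ref{e-rec})$ converges in norm to a point of $C$.
\end{corollary}

\begin{proof}
If $z\in C_{i}$ and $\rho_{i}(x)\neq0$, then $\langle a^{i},U_{i}x\rangle=b_{i}$ and
\[
\langle U_{i}x-z,U_{i}x-x\rangle=\frac{\rho_{i}(x)}{\Vert a^{i}\Vert^{2}}\left(\langle a^{i},z\rangle-b_{i}\right)\leq0,
\]
so $U_{i}$ is a cutter. Condition (ii) holds because $\rho_{i}$ is weakly continuous. All iterates lie in the finite-dimensional affine space $x^{0}+\operatorname{span}\{a^{1},\ldots,a^{m}\}$, where weak convergence implies norm convergence.
\end{proof}

Norm convergence in these cases was announced without proof in \cite{CC12}. For linear rates, see \cite{BKRZ19}.

\subsection{Local acceleration for convex inequalities}

Let $c_{i}:\mathcal{H}\rightarrow\mathbb{R}$ be convex and continuous, and let $C_{i}:=\{x\in\mathcal{H}\mid c_{i}(x)\leq0\}$. For each $x$ choose a subgradient $g_{i}(x)$ of $c_{i}$ at $x$. It is nonzero when $c_{i}(x)>0$, since $C_{i}\neq\emptyset$. The subgradient projection is
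\begin{equation}
U_{i}x=x-\frac{c_{i}(x)}{\Vert g_{i}(x)\Vert^{2}}g_{i}(x)\ \text{ if }c_{i}(x)>0,\qquad U_{i}x=x\ \text{ otherwise}. \label{e-sub}
\end{equation}

\begin{corollary}
Suppose that each $g_{i}$ is bounded on bounded sets. For the operators $(\ref{e-sub})$, the sequence $(\ref{e-rec})$ converges weakly to a point of $C$.
\end{corollary}

\begin{proof}
If $z\in C_{i}$ and $c_{i}(x)>0$, then
\[
\langle U_{i}x-z,U_{i}x-x\rangle=\frac{c_{i}(x)}{\Vert g_{i}(x)\Vert^{2}}\bigl(c_{i}(x)+\langle g_{i}(x),z-x\rangle\bigr)\leq0,
\]
because the last factor is at most $c_{i}(z)\leq0$. Hence $U_{i}$ is a cutter. If $v^{k}\rightharpoonup v$ and $U_{i}v^{k}-v^{k}\rightarrow0$, then $\{v^{k}\}$ is bounded and
\[
(c_{i}(v^{k}))_{+}=\Vert g_{i}(v^{k})\Vert\,\Vert U_{i}v^{k}-v^{k}\Vert\rightarrow0.
\]
A continuous convex function is weakly lower semicontinuous, so $c_{i}(v)\leq0$. Thus condition (ii) of Theorem \ref{t-main} holds.
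\end{proof}

\end{document}
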